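\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The Subgaussian Rate in Directed FPP]
{A Short Proof of the Subgaussian Rate of Convergence in Directed First
Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{first passage percolation, time constant, rate of convergence}
\subjclass[2020]{Primary 60K35}

\begin{abstract}
Alexander proved that in directed first passage percolation with nearly gamma
weights, the mean time to travel distance $n$ along the axis is within
$O(n^{1/2}(\log\log n)/(\log n)^{1/2})$ of $n$ times the time constant.  We give
a short proof, based on rounding the endpoint of one point-to-plane geodesic.
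The only result quoted without proof is Talagrand's gaussian variance inequality.
\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}
In first passage percolation (FPP), the time $a_{0n}$ needed to travel distance
$n$ along an axis grows like $n\mu$ for a constant $\mu$.  The error has a random
part $a_{0n}-Ea_{0n}$ and a nonrandom part $Ea_{0n}-n\mu$, both expected to be of
order $n^{1/3}$ in the plane.  Kesten \cite{Ke93} showed that the random part has
exponential tails on the scale $n^{1/2}$.  After the variance bound of Benjamini,
Kalai and Schramm \cite{BKS03}, this scale was lowered to $(n/\log n)^{1/2}$ by
Bena\"im and Rossignol \cite{BR08}, and for more general weights by Damron,
Hanson and Sosoe \cite{DHS14}.

The standard ways to pass from the random part to the nonrandom one
\cite{Al93,Rh95,Al97,Te14} take a union bound over polynomially many sites.  This
costs a logarithmic factor, which is too much if the goal is a subgaussian bound,
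meaning $o(n^{1/2})$.  For directed FPP, Alexander \cite{Al11} brought the cost
down to $\log\log n$ by coarse-graining the skeletons of very long geodesics, and
Alexander and Zygouras \cite{AZ13} carried that method over to directed polymers.
In rotationally invariant models the cost can be reduced further
\cite{DW16,Al24}.  The purpose of this note is to prove the theorem of
\cite{Al11} without counting skeletons.

Here is the model.  Fix $d\geq 1$ and let $\bbL^{d+1}$ be the set of \emph{sites}
$(n,x)\in\ZZ\times\ZZ^d$ with $n+x_1+\dots+x_d$ even; we call $n$ the
\emph{level} of the site.  Writing $e_1,\dots,e_d$ for the unit vectors of
$\ZZ^d$, we direct a \emph{bond} from each site $(n,x)$ to each
$(n+1,x\pm e_i)$.  The bonds carry i.i.d.\ weights $\omega_b\geq 0$ with law
$\nu$.  The \emph{passage time} $T(p,q)$ is the least total weight of a directed
path from $p$ to $q$, and a minimizing path is a \emph{geodesic}.  For even $n$
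put $a_{0n}=T((0,0),(n,0))$.  If $\nu$ has finite mean, subadditivity yields the
\emph{time constant}
\begin{equation} \label{mudef}
  \mu=\lim_{n\text{ even}}\frac{Ea_{0n}}{n}=\inf_{n\text{ even}}\frac{Ea_{0n}}{n}.
\end{equation}
Let $F$ and $\Phi$ be the distribution functions of $\nu$ and of a standard
normal variable.  Following \cite{BR08}, we call $\nu$ \emph{nearly gamma} if it
has a density $f$ such that $I=\{f>0\}$ is an interval on which $f$ is
continuous, and for some $A>0$,
\begin{equation} \label{gamma}
  \frac{\Phi'(\Phi^{-1}(F(y)))}{f(y)}\leq A\sqrt{y},\qquad y\in I.
\end{equation}

\begin{theorem}[Alexander \cite{Al11}] \label{main}
If $\nu$ is nearly gamma and has a finite exponential moment, then as
$n\to\infty$ through even values,
\[
  Ea_{0n}-n\mu=O\left(\frac{n^{1/2}\log\log n}{(\log n)^{1/2}}\right).
\]
\end{theorem}

We keep two ideas from \cite{Al11}.  One is to round to a grid whose mesh is a
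polylogarithmic fraction of the transverse scale.  The other is to build cheap
sideways moves by reflecting the climbing segments of a geodesic (Lemmas 2.3 and
3.1 there).  The simplification is that we round only the free end of a geodesic.
The detour to the grid then runs through fresh weights, so its expected cost is
computed by conditioning.  In \cite{Al11} the detours lie in the interior of a
geodesic and depend on it, which calls for a classification of exceptional blocks
and large deviation bounds summed over several kinds of skeletons.  None of that
is needed here, and neither is any upper tail bound or previously known rate.

\section{Proof of Theorem \ref{main}} \label{S:proof}
Throughout, $\nu$ is as in Theorem \ref{main}.  Since $\nu$ is continuous, all
minimizing paths below are a.s.\ unique.  We write $|x|$ for the $\ell^\infty$
norm, and $C$ for constants which depend only on $\nu$ and $d$ and may change
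from line to line.

An \emph{increment} of \emph{length} $t$ is a site $(t,x)$ with $|x|_1\leq t$;
there is a directed path from $p$ to $q$ exactly when $q-p$ is an increment.  For
an increment $v$ of length $t$, let
\[
  S(p,p+v)=T(p,p+v)-t\mu,\qquad s(v)=ES(0,v).
\]
The function $s$ is subadditive, and $s(t,x)$ is unchanged by permuting the
coordinates of $x$ or changing their signs.  With \eqref{mudef} this gives
\begin{equation} \label{basic}
  0\leq s(2t,0)\leq s(t,x)+s(t,-x)=2s(t,x)\leq Ct.
\end{equation}
We compare the two quantities
\[
  s_n=\min_x s(n,x),\qquad L_n=\min_x S(0,(n,x)),
\]
and we let $Z_n$ be the minimizing $x$ in $L_n$.  Clearly $EL_n\leq s_n$.  By
\eqref{basic} it is enough to bound $s_n$, and for this an approximate reverse
inequality suffices, by a familiar doubling argument (compare \cite{Rh95} and
\cite[Lemma 4.2]{HN01}).

\begin{lemma} \label{doubling}
Suppose that for large $N$ the function $\ep(N)$ is positive and nondecreasing,
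with $\ep(2N)\leq\frac32\ep(N)$.  If for each large even $N$ there is an
$n\leq N$ with $s_N\leq EL_n+C\ep(N)$, then $s_N=O(\ep(N))$.
\end{lemma}

\begin{proof}
Splitting paths at level $n$ shows that
\[
  S(0,(2n,x))\geq L_n+\min_y S((n,y),(2n,x)).
\]
By time reversal the last term has the law of $L_n$, so
$EL_n\leq\frac12 s_{2n}$.  Let $B(N)=\max_{j\leq N}s_j$.  Odd $j$ affect this
maximum by at most a constant, since $s_{j+1}\leq s_j+C$.  Hence $B(N)=o(N)$ by
\eqref{mudef}, and the hypothesis gives $B(N)\leq\frac12B(2N)+C\ep(N)$ for large
$N$.  Iterating,
\[
  B(N)\leq 2^{-i}B(2^iN)+C\ep(N)\sum_{0\leq j<i}(3/4)^j,
\]
and we let $i\to\infty$.
\end{proof}

The gap between $s_n$ and $EL_n$ comes from the freedom to choose the endpoint
after seeing the weights.  We will bound it by the scale of the fluctuations
times the entropy of a rounded endpoint.  This takes two estimates, both proved
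in Section \ref{S:lemmas}.

The first is a lower tail bound of the type in \cite{BR08}, for passage times
averaged over transverse translates.  Some such modification is necessary for a
bound valid in all directions, because $T(0,(n,ne_1))$ is a sum of $n$ i.i.d.\
weights.  Let $z_i=(0,2ie_1)$ and
\[
  S_k(v)=\frac1k\sum_{i=1}^k S(z_i,z_i+v).
\]

\begin{theorem} \label{conc}
There is $c=c(\nu,d)>0$ such that for all $k\geq1$ and all increments $v$ of
length $n\geq1$,
\[
  Ee^{\lambda(s(v)-S_k(v))}\leq 2\qquad\text{whenever}\quad
  0<\lambda\leq c\left(\frac{1+\log k}{n}\right)^{1/2}.
\]
\end{theorem}

The second provides a mesh fine enough that rounding is cheap, and coarse enough
that the rounded endpoint has entropy $O(\log\log N)$.  Given $N$, put
\[
  \sigma=\left(\frac{N}{\log N}\right)^{1/2},\qquad
  m=\left\lfloor\frac{N}{(\log N)^3}\right\rfloor.
\]

\begin{lemma} \label{mesh}
For each large $N$ there is an integer $r\geq1$ such that
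\begin{itemize}
\item[(i)] if $w\in\ZZ^d$ and $|w|<r$, then $(2dm,2w)$ is an increment and
  $s(2dm,2w)\leq C\sigma$;
\item[(ii)] $E|Z_n|\leq Cr(\log N)^3$ for all $n\leq N$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be large and even, take $r$ from Lemma \ref{mesh}, and set
\[
  k=\lfloor N^{1/3}\rfloor,\qquad n=N-2dm-4k-d,\qquad
  v_y=(N,2ry)\quad(y\in\ZZ^d).
\]
Let $p=(2k,0)$, and let $q=p+(n,Z)$ be the site at level $2k+n$ which minimizes
$S(p,q)$.  Then $(S(p,q),Z)$ has the law of $(L_n,Z_n)$.  Round $Z$ by writing
\[
  Z=2rY+2w+\eta,\qquad Y\in\ZZ^d,\quad w\in\{0,\dots,r-1\}^d,\quad
  \eta\in\{0,1\}^d.
\]

We first bound the cost of rounding.  For $1\leq i\leq k$, travel from $z_i$ to
$z_i+v_Y$ by way of $p$ and $q$.  The first and last legs have displacements
\[
  p-z_i=(2k,-2ie_1),\qquad
  z_i+v_Y-q=(2dm,-2w)+(2k+d,\,2ie_1-\eta).
\]
The three vectors on the right sides are increments, by Lemma \ref{mesh}(i) and
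because $|\eta|_1\equiv n\equiv d\pmod 2$.  In particular $v_Y$ is an increment.
Each of the three has $s\leq C\sigma$, by Lemma \ref{mesh}(i) or by \eqref{basic}.
Now $Z$ is determined by the bonds before level $2k+n$, while the last leg uses
only bonds after that level.  Conditioning on $Z$ therefore gives
$ES(q,z_i+v_Y)\leq C\sigma$.  Adding the three legs and averaging over $i$, we
obtain
\begin{equation} \label{upper}
  ES_k(v_Y)\leq EL_n+C\sigma.
\end{equation}

Next we bound what is gained from the choice of $Y$.  Let $\lambda=c/(2\sigma)$,
and for those $y$ for which $v_y$ is an increment let
$X_y=\lambda(s(v_y)-S_k(v_y))$.  Since $1+\log k\geq\frac14\log N$, Theorem
\ref{conc} gives $Ee^{X_y}\leq2$.  By Jensen's inequality,
\[
  EX_Y-(d+1)E\log(1+|Y|)\leq\log E\frac{e^{X_Y}}{(1+|Y|)^{d+1}}
  \leq\log\sum_y\frac{Ee^{X_y}}{(1+|y|)^{d+1}}\leq C.
\]
As $|Y|\leq1+|Z|/r$, Lemma \ref{mesh}(ii) shows that
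\[
  E\log(1+|Y|)\leq\log(1+E|Y|)\leq C\log\log N.
\]
Thus $EX_Y\leq C\log\log N$, and with \eqref{upper},
\[
  s_N\leq Es(v_Y)=ES_k(v_Y)+\lambda^{-1}EX_Y\leq EL_n+C\sigma\log\log N.
\]
The theorem now follows from \eqref{basic} and Lemma \ref{doubling}, applied with
$\ep(N)=(N/\log N)^{1/2}\log\log N$.
\end{proof}

\section{Proofs of Theorem \ref{conc} and Lemma \ref{mesh}} \label{S:lemmas}
We use the gaussian form of Talagrand's inequality; see
\cite[(6) and Corollary 3]{CL12}.  It states that a bounded Lipschitz function
$g$ of finitely many independent standard normal variables $\xi_b$ satisfies,
with a universal constant $C$,
\begin{equation} \label{tal}
  \Var g\leq C\sum_b
  \frac{\|\partial_bg\|_2^2}{1+\log\big(\|\partial_bg\|_2/\|\partial_bg\|_1\big)}.
\end{equation}
(The Lipschitz case follows from the smooth one by mollification, and terms with
$\partial_bg=0$ are omitted.)  The steps of the next proof are known ones.
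Averaging goes back to \cite{BKS03} and is done over transverse translates in
\cite{AZ13}, the correlation inequality is used for lower tails in \cite{DHS14},
and the final iteration is the one behind \cite[Lemma 4.1]{BR08}.

\begin{proof}[Proof of Theorem \ref{conc}]
Realize the weights as $\omega_b=h(\xi_b)$ with $h=F^{-1}\circ\Phi$.  The nearly
gamma property implies that $h$ is $C^1$, and \eqref{gamma} reads
$0\leq h'\leq A\sqrt h$.  Let $\pi_b$ be the fraction of those $i\leq k$ for which
the geodesic from $z_i$ to $z_i+v$ uses the bond $b$.  The geodesic $\Gamma$ from
$0$ to $v$ is directed, so it uses at most one of the bonds $b-z_i$, and
therefore
\[
  E\pi_b=\frac1k\sum_{i=1}^kP(b-z_i\in\Gamma)\leq\frac1k.
\]
Let $U=S_k(v)+n\mu=\sum_b\omega_b\pi_b$ and $g=e^{-\lambda U/2}$, where
$\lambda>0$.  Then $g$ is a bounded, locally Lipschitz function of finitely many
$\xi_b$, with $|\partial_bg|\leq A\lambda g\sqrt{\omega_b}\,\pi_b$ a.e.  In
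particular $\sum_b|\partial_bg|^2\leq A^2\lambda^2Ue^{-\lambda U}$ is bounded, so
$g$ is Lipschitz.  Put $D_b=A^2\lambda^2E(g^2\omega_b\pi_b)$.  From $\pi_b\leq1$
and the Cauchy--Schwarz inequality,
\[
  \|\partial_bg\|_2^2\leq D_b,\qquad
  \|\partial_bg\|_1^2\leq D_b\,E\pi_b\leq D_b/k.
\]
The function $\alpha^2/(1+\log(\alpha/\beta))$ increases in each variable on
$\{\alpha\geq\beta>0\}$, so \eqref{tal} gives
\[
  \Var g\leq\frac{C\sum_bD_b}{1+\log k}
  \leq\frac{C\lambda^2E(Ue^{-\lambda U})}{1+\log k}
  \leq\kappa\lambda^2Ee^{-\lambda U},\qquad\kappa=\frac{Cn}{1+\log k}.
\]
The last step holds because $U$ and $e^{-\lambda U}$ are negatively correlated
and $EU\leq Cn$.

In terms of $M(\lambda)=Ee^{\lambda(EU-U)}=Ee^{\lambda(s(v)-S_k(v))}$, we have
shown that $(1-\kappa\lambda^2)M(\lambda)\leq M(\lambda/2)^2$.  If
$\kappa\lambda^2\leq\frac14$, iteration yields
\[
  M(\lambda)\prod_{0\leq j<i}\big(1-4^{-j}\kappa\lambda^2\big)^{2^j}
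  \leq M(2^{-i}\lambda)^{2^i}.
\]
The product is at least $1-2\kappa\lambda^2\geq\frac12$.  The right side tends to
$1$ as $i\to\infty$, since $M(u)=1+o(u)$ as $u\searrow0$.  Hence
$M(\lambda)\leq2$.
\end{proof}

The last proof uses only the case $k=1$ of Theorem \ref{conc}.  As in
\cite{Te14}, we compare passage times with their means for all pairs of sites at
once.

\begin{proof}[Proof of Lemma \ref{mesh}]
Let $W$ be the least nonnegative number such that
\begin{equation} \label{unif}
  S(p,q)\geq s(q-p)-W\sqrt t
\end{equation}
whenever $p,q$ are sites in $[-N,N]^{d+1}$ and $q-p$ is an increment, $t$ being
its length.  By Theorem \ref{conc} and a union bound,
$P(W>u)\leq2(2N+1)^{2d+2}e^{-cu}$, so
\begin{equation} \label{W}
  EW^2\leq C(\log N)^2.
\end{equation}
From \eqref{unif} we have $L_N\geq s_N-W\sqrt N$, whence
$s_N\leq EL_N+C\sqrt N\log N$.  This holds for all large $N$, so Lemma
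\ref{doubling} gives the crude rate $s_N=O(\sqrt N\log N)$.  By \eqref{basic} and
the choice of $m$, it follows that
\begin{equation} \label{crude}
  s(2t,0)\leq C\sigma\quad(t\leq m),\qquad
  EL_n\leq C\sigma(\log N)^{3/2}\quad(n\leq N).
\end{equation}

Call an integer $j\geq0$ \emph{cheap} if some increment $(t,x)$ has
\[
  t\leq m,\qquad x_1=j,\qquad s(t,x)\leq\sigma.
\]
Note that $0$ is cheap and $m+1$ is not.  Let $r$ be the least positive integer
which is not cheap.

(i) If $0\leq j<r$ then, with $(t,x)$ as above,
\[
  (2m,2je_1)=(t,x)+(t,x_1,-x_2,\dots,-x_d)+(2m-2t,0).
\]
So $(2m,2je_1)$ is an increment, and $s(2m,2je_1)\leq C\sigma$ by \eqref{crude}.
By symmetry the same is true of $(2m,2w_ie_i)$ for $|w|<r$ and $1\leq i\leq d$,
and these $d$ increments add up to $(2dm,2w)$.

(ii) Let $J=1+\lfloor|Z_n|/r\rfloor$, and choose a coordinate in which $Z_n$ has
absolute value $|Z_n|$.  Cut the geodesic from $0$ to $(n,Z_n)$ at the first
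times when this coordinate, taken with its final sign, equals
$r,2r,\dots,(J-1)r$.  This makes $J$ pieces, the last possibly of length $0$.
Each of the first $J-1$ pieces changes the chosen coordinate by $\pm r$, and at
most $N/m$ of them are longer than $m$.  Since $r$ is not cheap, at least
$J-1-N/m$ pieces have increments with $s>\sigma$, and the rest have $s\geq0$.
Summing \eqref{unif} over the pieces, whose lengths $t_j$ satisfy
$\sum_j\sqrt{t_j}\leq\sqrt{JN}$, we get
\[
  L_n\geq\Big(J-1-\frac Nm\Big)\sigma-W\sqrt{JN}.
\]
Divide by $\sigma$ and take expectations.  By \eqref{crude}, \eqref{W} and the
Cauchy--Schwarz inequality,
\[
  EJ\leq C(\log N)^3+C\big((\log N)^3EJ\big)^{1/2}.
\]
As $J$ is bounded, this forces $EJ\leq C(\log N)^3$.  Finally, $|Z_n|\leq rJ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al93} K. S. Alexander, A note on some rates of convergence in
first-passage percolation, \emph{Ann. Appl. Probab.} \textbf{3} (1993), 81--90.

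\bibitem{Al97} K. S. Alexander, Approximation of subadditive functions and
convergence rates in limiting-shape results, \emph{Ann. Probab.} \textbf{25}
(1997), 30--55.

\bibitem{Al11} K. S. Alexander, Subgaussian rates of convergence of means in
directed first passage percolation, arXiv:1101.1549 (2011).

\bibitem{Al24} K. S. Alexander, Uniform fluctuation and wandering bounds in first
passage percolation, \emph{Electron. J. Probab.} \textbf{29} (2024).

\bibitem{AZ13} K. S. Alexander and N. Zygouras, Subgaussian concentration and
rates of convergence in directed polymers, \emph{Electron. J. Probab.}
\textbf{18} (2013), no.~5, 1--28.

\bibitem{BR08} M. Bena\"im and R. Rossignol, Exponential concentration for first
passage percolation through modified Poincar\'e inequalities, \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 544--573.

\bibitem{BKS03} I. Benjamini, G. Kalai and O. Schramm, First passage percolation
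has sublinear distance variance, \emph{Ann. Probab.} \textbf{31} (2003),
1970--1978.

\bibitem{CL12} D. Cordero-Erausquin and M. Ledoux, Hypercontractive measures,
Talagrand's inequality, and influences, in \emph{Geometric Aspects of Functional
Analysis}, Lecture Notes in Math. \textbf{2050}, Springer, 2012, 169--189.
Numbering as in arXiv:1105.4533.

\bibitem{DHS14} M. Damron, J. Hanson and P. Sosoe, Subdiffusive concentration in
first-passage percolation, \emph{Electron. J. Probab.} \textbf{19} (2014);
arXiv:1401.0917.

\bibitem{DW16} M. Damron and X. Wang, Entropy reduction in Euclidean
first-passage percolation, arXiv:1605.06665 (2016).

\bibitem{HN01} C. D. Howard and C. M. Newman, Geodesics and spanning trees for
Euclidean first-passage percolation, \emph{Ann. Probab.} \textbf{29} (2001),
577--623.

\bibitem{Ke93} H. Kesten, On the speed of convergence in first-passage
percolation, \emph{Ann. Appl. Probab.} \textbf{3} (1993), 296--338.

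\bibitem{Rh95} W. T. Rhee, On rates of convergence for common subsequences and
first passage time, \emph{Ann. Appl. Probab.} \textbf{5} (1995), 44--48.

\bibitem{Te14} R. Tessera, Speed of convergence in first passage percolation and
geodesicity of the average distance, arXiv:1410.1701 (2014).

\end{thebibliography}

\end{document}
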